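\documentclass[11pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\dimA}{\dim_{\mathrm{A}}}
\newcommand{\dimH}{\dim_{\mathrm{H}}}

\title{The Assouad dimensions of typical self-affine sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Fix the linear parts of an affine iterated function system and let the translations vary. Fraser and Orponen asked how many values the Assouad dimension of the attractor can take on sets of translations of positive measure. On the line the answer is two.

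We prove that in every dimension $d \geq 2$ there can be infinitely many such values, and that they can be \emph{dense in an interval}. Seven triangular matrices suffice. The values are given by an explicit formula, and each is taken on an open set of translations on which the strong separation condition holds. The same values occur for a large class of planar systems, including strongly irreducible ones.

In the other direction, for similarities with ratios below $1/2$ there are at most two values, in every dimension. Our seven matrices can be chosen arbitrarily close to a single homothety, so this dichotomy is destroyed by arbitrarily small perturbations.
\end{abstract}

\section{Introduction}

A guiding problem in the theory of self-affine sets is the following: \emph{if the translations are typical, do the matrices determine the dimension?} For the Hausdorff and box dimensions, Falconer's Theorem \cite{Falconer}, as sharpened by Solomyak \cite{Solomyak}, says that they do. If the matrices have norms less than $1/2$, then for Lebesgue almost all translations both dimensions equal the affinity dimension, which depends only on the matrices.

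This paper concerns the same problem for the Assouad dimension. Write $N_r(E)$ for the least number of sets of diameter at most $r$ needed to cover $E$. Then
\[
\dimA F = \inf\Big\{ s \geq 0 \ : \ \sup_{x \in F}\ \sup_{0<r<R}\ (r/R)^{s} \, N_r\big(F \cap B(x,R)\big) < \infty \Big\}.
\]
See \cite{FraserBook} for background.

Fraser and Orponen \cite{FO} discovered that two classical almost sure constancy theorems fail for this dimension: Marstrand's Projection Theorem and Falconer's Theorem. In both settings they found an example in which two values occur with positive probability, and in both they asked how many values are possible.

For projections of planar sets much is now known. Fraser and K\"aenm\"aki \cite{FK} showed that countably many values can occur. The exceptional set in the lower bound of \cite{FO} was shown to have dimension zero by Orponen \cite{Orponen}, and to be countable by Wu \cite{Wu}.

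The question about translations, which closes \cite[Section 2.5]{FO}, is more rigid. A general compact set can be built with a separate piece for each desired value, whereas here every value must be produced by one finite list of matrices. On the line this rigidity allows only two values, as a consequence of the dichotomy in \cite{FHOR}. One might therefore hope for a weak form of Falconer's Theorem in $\R^d$, in which the matrices determine the Assouad dimension up to finitely many possibilities.

We show that there is no such theorem, even in the plane and even under strong separation. Only countably many values can ever be taken on sets of positive measure. We prove that this trivial bound is attained, and that the closure of the set of values can contain an interval. The results are stated in Section \ref{results}.

\subsection{A short introduction to self-affine sets and their slices} \label{intro2}

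Let $\bA = (A_i)_{i \in \I}$ be a finite tuple of invertible $d \times d$ matrices of norm less than $1$. For $\bt = (t_i)_{i \in \I} \in (\R^d)^{\I}$, put $S_i(z) = A_i z + t_i$, and let $F_\bt$ be the unique non-empty compact set with $F_\bt = \bigcup_i S_i(F_\bt)$. The \emph{strong separation condition} (SSC) holds if this union is disjoint. Our object of study is
\[
\V(\bA) = \big\{ s \ : \ \dimA F_\bt = s \text{ for a set of $\bt$ of positive Lebesgue measure} \big\}.
\]
For a finite word $u = u_1 \cdots u_k$ we write $A_u = A_{u_1} \cdots A_{u_k}$ and $S_u = S_{u_1} \circ \cdots \circ S_{u_k}$, and similarly for products of numbers. If $w \in \Sigma = \I^{\mathbb{N}}$, then $w|k$ is its prefix of length $k$ and $\sigma w$ is its left shift. The attractor is the image of $\Sigma$ under
\[
\Pi_\bt(w) = \sum_{k \geq 1} A_{w|k-1} \, t_{w_k}.
\]

The Assouad dimension of a planar self-affine set is closely related to its slices. This was first seen for carpets by Mackay \cite{Mackay}, and was developed in \cite{FJ, BKR, BKY}. In particular, B\'ar\'any, K\"aenm\"aki and Yu \cite{BKY} gave strongly separated examples with Hausdorff dimension less than $1$ and Assouad dimension at least $1$.

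The result closest to our work needs two definitions. A tuple of $2 \times 2$ matrices is \emph{dominated} if $\|A_u\| \|A_u^{-1}\|$ grows exponentially with the length of $u$, uniformly in $u$. The set $X_F$ of \emph{backward Furstenberg directions} consists of the images of the rank one matrices in the closure of $\{ x A_u^{-1} : x \in \R, \ u \text{ a finite word}\}$. It satisfies $A_i^{-1} X_F \subseteq X_F$, and for a dominated tuple it is a proper compact subset of the projective line. The following is a special case of the main theorem of Anttila and Rutar \cite{AR}.

\begin{thm}[\cite{AR}] \label{ARthm}
Suppose that $\bA$ consists of a dominated tuple of $2 \times 2$ matrices together with some scalar matrices, and that the SSC holds. Then the Assouad dimension of the orthogonal projection of $F_\bt$ onto $V^\perp$ takes a constant value $\xi$ for $V \in X_F$, and
\[
\dimA F_\bt = \xi + \max_{V \in X_F} \ \max_{z \in F_\bt} \ \dimH \big(F_\bt \cap (z+V)\big).
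\]
\end{thm}

This formula does not say which numbers arise as the dimension of the largest slice, or how that dimension depends on $\bt$. Determining this is our main task.

\section{Results} \label{results}

\subsection{The typical values can be dense in an interval}

Let $0 < \lambda \leq 1/100$, $\lambda/2 < \gamma < \lambda$ and $1/2 \leq \kappa < 1$. Consider the seven matrices
\begin{equation} \label{matrices}
\lambda I, \quad \lambda I, \quad \lambda I, \quad \lambda I, \quad \gamma I, \quad
\gamma \begin{pmatrix} 1 & 0 \\ 0 & \kappa \end{pmatrix}, \quad
\gamma \begin{pmatrix} 1 & \kappa - 1 \\ 0 & \kappa \end{pmatrix}.
\end{equation}
If $d>2$, replace each of them by its direct sum with $\gamma \kappa I_{d-2}$. For $q \geq 0$, write
\[
\alpha(q) = \frac{\log 2}{2 \log(1/\lambda) + q \log (1/\gamma)}.
\]
Our main result is the following.

\begin{thm} \label{main}
Let $d \geq 2$, and fix $\lambda$ and $\kappa$ as above. For Lebesgue almost every $\gamma \in (\lambda/2, \lambda)$, the tuple $\bA$ in \eqref{matrices} has the following property. For \textbf{every} rational $q \geq 0$ there is a non-empty open set $U_q \subset \R^{7d}$ such that, for all $\bt \in U_q$, the SSC holds and
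\[
\dimA F_\bt = 1 + \alpha(q).
\]
In particular, $\V(\bA)$ is countably infinite and its closure contains $[1, 1+\alpha(0)]$.
\end{thm}

Theorem \ref{main} answers the question of Fraser and Orponen. It will be proved in Sections \ref{line} and \ref{plane}, without using Theorem \ref{ARthm}. The matrices satisfy the hypotheses of Falconer's Theorem, so the Hausdorff dimension of $F_\bt$ is almost surely equal to the solution $s < 1/2$ of $4 \lambda^s + 3 \gamma^s = 1$.

Here is the idea. The two non-scalar matrices make $X_F$ an interval. Choosing a direction in this interval lets us impose one linear relation on the projected translations, and such a choice remains available when $\bt$ is perturbed. We use a relation which acts with a long delay. It says that a binary choice in the address of a point can be cancelled by a later binary choice, provided that the contraction between the two is exactly $\lambda^n \gamma^m$. The delay does not make the slices small, because many choices can await cancellation at once. However, it forces the address to contain at least $m/n$ letters of ratio $\gamma$ for each free choice. Thus the translations prescribe a rational frequency $q = m/n$, and the Assouad dimension records it.

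The differences between these sets cannot be removed by a quasisymmetric change of metric. Recall that the \emph{conformal Assouad dimension} of a metric space is the infimum of the Assouad dimensions of its quasisymmetric images.

\begin{cor} \label{conformal}
In Theorem \ref{main}, the conformal Assouad dimension of $F_\bt$ also equals $1+\alpha(q)$ for all $\bt \in U_q$. In particular, attractors corresponding to different $q$ are not quasisymmetrically equivalent.
\end{cor}

\subsection{Strongly irreducible systems}

The matrices in \eqref{matrices} have a common invariant line, but this is not the cause of the phenomenon.

\begin{thm} \label{general}
Let $(B_1, \dots, B_k)$ be a dominated tuple of $2 \times 2$ matrices for which $X_F$ has positive Lebesgue measure. Suppose that $\lambda>0$ and all the norms $\|B_i\|$ are less than $(k+5)^{-6}$. Then, for Lebesgue almost every $\gamma \in (\lambda/2, \lambda)$, the tuple
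\[
\bA = (\lambda I, \lambda I, \lambda I, \lambda I, \gamma I, B_1, \dots, B_k)
\]
satisfies $1+\alpha(q) \in \V(\bA)$ for every rational $q \geq 0$.
\end{thm}

We prove Theorem \ref{general} in Section \ref{generalproof}. The condition on the norms can always be met by rescaling the $B_i$, which does not change $X_F$.

The hypotheses hold for a non-empty open set of pairs $(B_1,B_2)$, and hence for some strongly irreducible pairs. Indeed, take the last two matrices in \eqref{matrices} with $\kappa = 3/4$. Their inverses act on the directions $(\omega,1)$ by the contractions $\omega \mapsto 3\omega/4$ and $\omega \mapsto (3\omega+1)/4$, whose attractor is $X_F$. The interval $[1/4,3/4]$ is covered by the interiors of its two images, so it remains in the attractor after small perturbations.

\subsection{There are at most two values for self-similar sets}

The higher dimensional self-similar case was also left open in \cite{FO}. Individual overlapping self-similar sets in $\R^d$ can have Assouad dimension strictly between their Hausdorff dimension and $d$, see \cite{FHOR, Garcia}. For ratios below $1/2$, this is exceptional.

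\begin{thm} \label{similar}
Let $d \geq 1$ and $A_i = c_i O_i$, where $0 < c_i < 1/2$ and $O_i \in O(d)$. For Lebesgue almost every $\bt$, either the SSC holds or $\dimA F_\bt = d$. Consequently $\V(\bA) \subseteq \{s,d\}$, where $\sum_i c_i^s = 1$.
\end{thm}

The proof, in Section \ref{similarproof}, adapts the density argument of Peres, Simon and Solomyak \cite{PSS}; see also \cite{BKRS} for the line. If $\gamma$ is close to $\lambda$ and $\kappa$ is close to $1$, then all seven matrices in Theorem \ref{main} are close to $\lambda I$. So an arbitrarily small change in $\bA$ can turn a set of at most two values into a set which is dense in an interval.

\subsection{What remains open?}

Our examples all contain scalar matrices, and we make no claim about tuples in which the matrices, too, are chosen at random. We also do not know whether the values in $\V(\bA)$ always account for almost every translation.

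\begin{ques}
Is it true for every tuple $\bA$ that $\dimA F_\bt \in \V(\bA)$ for Lebesgue almost every $\bt$?
\end{ques}

\section{Proof of Theorem \ref{main}: delayed overlaps on the line} \label{line}

We write $x \lesssim y$ if $x \leq Cy$, where $C$ may depend on the fixed parameters, but not on the words or scales under consideration.

Index the matrices in \eqref{matrices}, in order, by
\[
\I = \{a_0, a_1, b_0, b_1, c, s_0, s_1\}.
\]
Divide $\I$ into five \emph{types}: $a = \{a_0,a_1\}$, $b = \{b_0,b_1\}$, $\{c\}$, $\{s_0\}$ and $\{s_1\}$. Let $\ell_i$ be the upper left entry of $A_i$. Letters of types $a$ and $b$ have $\ell_i = \lambda$ and are called \emph{$\lambda$-letters}. The others have $\ell_i = \gamma$ and are called \emph{$\gamma$-letters}.

In this section we construct a self-similar system on the line, with ratios $\ell_i$, in which every overlap has a prescribed form. We begin by choosing $\gamma$. A \emph{path series} is a function on $(\lambda/2,\lambda)$ of the form
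\[
X(\gamma) = \sum_{k \geq 0} x_k \lambda^{k-j_k} \gamma^{j_k},
\]
where $x_0 = 1$, $x_k \in \{-1,0,1\}$, $j_0 = 0$ and $j_{k+1} - j_k \in \{0,1\}$.

\begin{lma} \label{gamma}
For almost every $\gamma \in (\lambda/2,\lambda)$, we have $\lambda^i \gamma^j X(\gamma) \neq Y(\gamma)$ for all path series $X,Y$ and all $(i,j) \in \mathbb{Z}^2 \setminus \{(0,0)\}$.
\end{lma}

\begin{proof}
Every path series satisfies
\[
|X(\gamma) - 1| \leq \sum_{k \geq 1} \lambda^k \leq \frac{1}{99}, \qquad |\gamma X'(\gamma)| \leq \sum_{k \geq 1} k \lambda^k \leq \frac{1}{90}.
\]
Fix $(i,j) \neq (0,0)$ and consider the functions
\[
g(\gamma) = i \log \lambda + j \log \gamma + \log X(\gamma) - \log Y(\gamma).
\]
If $j = 0$, then $|g| \geq \log 100 - \log(100/98) > 0$. If $j \neq 0$, then $|\gamma g'(\gamma) - j| \leq 1/2$, so $g$ is monotone and $|g'| \geq 1$.

In the second case, sort the pairs $(X,Y)$ into at most $36^K$ classes according to the values of $(x_k,j_k)_{k \leq K}$ in both series. Two functions $g$ from the same class differ by $\lesssim \lambda^K$ everywhere. Hence all zeros arising from one class lie in an interval of length $\lesssim \lambda^K$. The set of all zeros therefore has outer measure $\lesssim (36 \lambda)^K$, which tends to $0$ as $K \to \infty$. There are only countably many pairs $(i,j)$, so the lemma follows.
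\end{proof}

Fix such a $\gamma$; note that the choice does not depend on $q$. Now fix $q = m/n$, with integers $n \geq 1$ and $m \geq 0$, and put
\[
N = n+m, \qquad \rho = \lambda^n \gamma^m, \qquad \chi = 2\log(1/\lambda) + q \log(1/\gamma), \qquad \alpha = \alpha(q) = \frac{\log 2}{\chi}.
\]

\begin{defn}
A word $w \in \Sigma$ is \emph{marked} if $w_1$ has type $a$, the prefix $w|N$ consists of exactly $n$ $\lambda$-letters and $m$ $\gamma$-letters, and $w_{N+1}$ has type $b$.
\end{defn}

For $\tau \in \R^{\I}$, let $\pi_\tau(w) = \sum_{k \geq 1} \ell_{w|k-1} \tau_{w_k}$. This is the coding map of the system $\{x \mapsto \ell_i x + \tau_i\}_{i \in \I}$.

\begin{prop} \label{rigid}
There are $\eta > 0$ and $\tau \in \R^{\I}$ satisfying
\begin{equation} \label{relation}
\tau_{a_1} - \tau_{a_0} = \rho \, (\tau_{b_1} - \tau_{b_0})
\end{equation}
with the following property. If $w, w' \in \Sigma$, $w_1 \neq w_1'$ and $|\pi_\tau(w) - \pi_\tau(w')| \leq 3\eta$, then $w$ is marked.
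\end{prop}

\begin{proof}
Let $(e_i)_{i \in \I}$ be the standard basis of $\R^\I$, and put
\[
\nu = e_{a_1} - e_{a_0} - \rho(e_{b_1} - e_{b_0}), \qquad f(w) = \sum_{k \geq 1} \ell_{w|k-1} \, e_{w_k}.
\]
Then $\pi_\tau(w) = \tau \cdot f(w)$, and \eqref{relation} says that $\tau$ lies in the hyperplane $H = \nu^\perp$.

Let $D$ be the orthogonal projection onto $H$ of $\{f(w) - f(w') : w,w' \in \Sigma\}$. For $\delta>0$ and $K \in \mathbb{N}$, the set $\{z \in D : |z| \geq \delta\}$ is a union of at most $49^K$ pieces of diameter $\lesssim \lambda^K$. The points of the unit ball of $H$ which are orthogonal to some vector in a given piece lie in a slab of width $\lesssim \lambda^K/\delta$. Since $49 \lambda < 1$, we may let $K \to \infty$ and then $\delta \to 0$ to see that almost every $\tau \in H$ is orthogonal to no non-zero vector of $D$. Fix such a $\tau$.

Suppose that $w_1 \neq w_1'$ and $\pi_\tau(w) = \pi_\tau(w')$. By the choice of $\tau$,
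\begin{equation} \label{multiple}
f(w) - f(w') = \mu \nu \qquad \text{for some } \mu \in \R.
\end{equation}
We claim that $w_k$ and $w_k'$ have the same type for every $k$. Otherwise, let $k$ be the first index at which the types differ, and sum the coordinates of $f(w) - f(w')$ over the type of $w_k$. The contributions of the first $k-1$ positions cancel, so the sum is at least $\ell_{w|k-1}(1 - 1/99) > 0$. But the coordinates of $\nu$ sum to zero over each type, which contradicts \eqref{multiple}.

It follows that $\ell_{w|k} = \ell_{w'|k}$ for all $k$. Put
\[
x_k = \mathbf{1}_{\{w_k = a_1\}} - \mathbf{1}_{\{w'_k = a_1\}}, \qquad y_k = \mathbf{1}_{\{w_k = b_1\}} - \mathbf{1}_{\{w'_k = b_1\}}.
\]
The $a_1$ and $b_1$ coordinates of \eqref{multiple} give
\begin{equation} \label{series}
\rho \sum_{k \geq 1} x_k \ell_{w|k-1} = - \sum_{k \geq 1} y_k \ell_{w|k-1}.
\end{equation}
The left hand side has modulus at most $1/99$, so $y_1 = 0$. Since $w_1$ and $w_1'$ are different letters of the same type, that type must be $a$, and $x_1 = \pm 1$.

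The left hand side of \eqref{series} is therefore $\pm \rho X(\gamma)$ for a path series $X$, and in particular it is not zero. Let $k$ be the first index with $y_k \neq 0$. Then $w_k$ has type $b$, and
\[
\rho X(\gamma) = \ell_{w|k-1} Y(\gamma)
\]
for a path series $Y$. By Lemma \ref{gamma}, the word $w|k-1$ consists of exactly $n$ $\lambda$-letters and $m$ $\gamma$-letters. Thus $k = N+1$ and $w$ is marked.

Finally, the pairs $(w,w')$ for which $w_1 \neq w_1'$ and $w$ is not marked form a compact set. We have shown that the continuous function $|\pi_\tau(w) - \pi_\tau(w')|$ is positive on this set, so it exceeds $3\eta$ there for some $\eta > 0$.
\end{proof}

The next lemma explains the constant $\chi$: it is the least amount of contraction, on a logarithmic scale, that each marked position requires.

\begin{lma} \label{count}
If $\sigma^k w$ is marked for $B$ distinct values $k \in \{0, \dots, M-1\}$, then
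\[
\ell_{w|M} \leq \gamma^{-N} e^{-\chi B}.
\]
\end{lma}

\begin{proof}
Each such $k$ gives a letter of type $a$ at position $k+1$ and a letter of type $b$ at position $k+N+1$. These $2B$ positions are distinct, so $w|M+N$ contains at least $2B$ $\lambda$-letters.

Each such $k$ also gives a window $\{k+1, \dots, k+N\}$ containing $m$ $\gamma$-letters. No position belongs to more than $n$ of these windows. Indeed, the windows containing a given position all begin inside the earliest of them, they all begin at $\lambda$-letters, and the earliest window contains only $n$ $\lambda$-letters. Hence $w|M+N$ contains at least $mB/n = qB$ $\gamma$-letters, and
\[
\gamma^N \ell_{w|M} \leq \ell_{w|M+N} \leq \lambda^{2B} \gamma^{qB} = e^{-\chi B}. \qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}: the self-affine sets} \label{plane}

Until Section \ref{higher} we take $d = 2$. For $\omega \in [0,1]$, let
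\[
\varphi_\omega(x,y) = x - \omega y
\]
be the projection along the direction $(\omega,1)$. Every product of the matrices \eqref{matrices} has the form
\[
A_u = \begin{pmatrix} \ell_u & -\ell_u \beta_u \\ 0 & h_u \end{pmatrix},
\]
where $h_u$ is multiplicative in $u$ and $\gamma\kappa \leq h_i \leq \ell_i$ for each letter $i$. A direct calculation gives
\begin{equation} \label{cocycle}
\varphi_\omega \circ A_u = \ell_u \, \varphi_{T_u \omega}, \qquad \text{where} \quad T_u \omega = \beta_u + \frac{h_u}{\ell_u} \, \omega.
\end{equation}
Consequently $T_{uu'} = T_{u'} \circ T_u$. For the five scalar matrices $T_i$ is the identity, while $T_{s_0}\omega = \kappa \omega$ and $T_{s_1}\omega = \kappa \omega + 1 - \kappa$. So every $T_u$ maps $[0,1]$ into itself. In particular $\beta_u \in [0,1]$, which gives
\begin{equation} \label{inverse}
\|A_u^{-1}\| \leq 2/h_u.
\end{equation}
Since $\kappa \geq 1/2$, for each $j$ we have
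\begin{equation} \label{cover}
[0,1] = \bigcup_{u \in \{s_0,s_1\}^j} T_u[0,1],
\end{equation}
and the intervals on the right have length $\kappa^j$.

\subsection{The choice of translations}

Let $\tau$ and $\eta$ be given by Proposition \ref{rigid}.

\begin{lma} \label{open}
There is a non-empty open set $U \subset (\R^2)^\I$ such that every $\bt \in U$ has the following properties.
\begin{itemize}
\item[(i)] If $w_1 \neq w_1'$ and $|\varphi_\omega(\Pi_\bt w - \Pi_\bt w')| \leq \eta$ for some $\omega \in [0,1]$, then $w$ is marked.
\item[(ii)] The SSC holds.
\item[(iii)] The vector $v = t_{a_1} - t_{a_0} - \rho(t_{b_1} - t_{b_0})$ equals $v_2 \cdot (\omega^*,1)$ for some $v_2 > 0$ and $\omega^* \in (0,1)$.
\end{itemize}
Moreover, $\omega^* = 1/2$ at some point of $U$.
\end{lma}

\begin{proof}
Let $\bt^0$ be given by $t_i^0 = (\tau_i,0)$, so that $\Pi_{\bt^0}(w) = (\pi_\tau(w),0)$. For all $\bt$ in some open neighbourhood $U^0$ of $\bt^0$ we have
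\[
|\varphi_\omega(\Pi_\bt w) - \pi_\tau(w)| \leq \eta \qquad \text{for all } w \in \Sigma \text{ and } \omega \in [0,1].
\]
By Proposition \ref{rigid}, (i) holds on $U^0$.

Obtain $\bt^1$ from $\bt^0$ by adding $(\varepsilon/2,\varepsilon)$ to $t^0_{a_1}$, where $\varepsilon > 0$ is so small that $\bt^1 \in U^0$. By \eqref{relation} we have $v = (\varepsilon/2,\varepsilon)$ at $\bt^1$, so (iii) holds there with $\omega^* = 1/2$.

By (i), the only first level cylinders which might intersect are those of $a_0$ and $a_1$. The second coordinate of $\Pi_{\bt^1}(w)$ is at least $\varepsilon$ if $w_1 = a_1$, and at most $\varepsilon/99$ if $w_1 = a_0$. So (ii) holds at $\bt^1$. Both (ii) and (iii) are open conditions, and we take $U$ to be a small neighbourhood of $\bt^1$.
\end{proof}

Fix $\bt \in U$, and write $F = F_\bt$ and $\Pi = \Pi_\bt$. We will prove that $\dimA F = 1 + \alpha$.

\subsection{The upper bound}

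\begin{lma} \label{tube}
Let $\omega \in [0,1]$, let $J_1, J_2$ be intervals of lengths $r \leq R$ respectively, and let $Q = \{(x,y) : \varphi_\omega(x,y) \in J_1, \ y \in J_2\}$. Then
\[
N_r(F \cap Q) \lesssim (R/r)^\alpha.
\]
\end{lma}

\begin{proof}
We may assume that $E = \Pi^{-1}(Q)$ has at least two elements. Let $u^0$ be the longest common prefix of the words in $E$. Two of these words differ immediately after $u^0$. By the SSC and \eqref{inverse}, their images are at distance $\gtrsim h_{u^0}$. Hence $h_{u^0} \lesssim R$.

For each $w \in E$, take the shortest prefix $u$ of $w$ with $|u| \geq |u^0|$ and $h_u \leq r/\eta$. Let $\mathcal{U}$ be the finite set of these prefixes; none of them is a prefix of another. For $u \in \mathcal{U}$, the set $S_u(F)$ has height $\lesssim r$, so $S_u(F) \cap Q$ has diameter $\lesssim r$. Therefore $N_r(F \cap Q) \lesssim \# \mathcal{U}$.

Call a finite word $p$ a \emph{branch point} if there are distinct letters $i,j$ such that $pi$ and $pj$ are both prefixes of words in $\mathcal{U}$. Then $|p| \geq |u^0|$, and the minimality in the definition of $\mathcal{U}$ gives $\ell_p \geq h_p > r/\eta$. If $w \in E$ begins with $p$, then some $w' \in E$ begins with $p$ and has a different next letter. By \eqref{cocycle},
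\[
\big|\varphi_{T_p \omega}\big(\Pi \sigma^{|p|} w - \Pi \sigma^{|p|} w'\big)\big| = \frac{|\varphi_\omega(\Pi w - \Pi w')|}{\ell_p} \leq \frac{r}{\ell_p} < \eta.
\]
By Lemma \ref{open}(i), $\sigma^{|p|} w$ is marked. In particular, a branch point can be followed only by $a_0$ or $a_1$. So $\#\mathcal{U} \leq 2^B$, where $B$ is the largest number of branch points among the prefixes of a single word of $\mathcal{U}$.

If $B = 0$ we are done. Otherwise let $u \in \mathcal{U}$ attain the maximum, and let $w \in E$ begin with $u$. Then $|u| > |u^0|$, so $h_u \geq \gamma \kappa r/\eta$ by minimality. Apply Lemma \ref{count} to $\sigma^{|u^0|} w$ with $M = |u| - |u^0|$. This gives
\[
\frac{r}{R} \lesssim \frac{h_u}{h_{u^0}} \leq \frac{\ell_u}{\ell_{u^0}} \lesssim e^{-\chi B}.
\]
Hence $2^B = e^{\alpha \chi B} \lesssim (R/r)^\alpha$.
\end{proof}

A ball of radius $R$ can be covered by $\lesssim R/r$ such sets $Q$ with $\omega = 0$. So Lemma \ref{tube} gives $\dimA F \leq 1 + \alpha$. It also shows that
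\begin{equation} \label{slices}
\dimH (F \cap \Lambda) \leq \alpha \quad \text{for every line $\Lambda$ with direction $(\omega,1)$, $\omega \in [0,1]$.}
\end{equation}

\subsection{The lower bound} \label{lower}

We first find a slice of dimension $\alpha$. For $\epsilon \in \{0,1\}^n$, define the \emph{block}
\[
W(\epsilon) = a_{\epsilon_1} \cdots a_{\epsilon_n} \ c^m \ b_{1-\epsilon_1} \cdots b_{1-\epsilon_n}.
\]
Its linear part is $\theta I$, where $\theta = \lambda^{2n}\gamma^m = e^{-n\chi}$. The $j$th letter of type $a$ is preceded by the contraction $\lambda^{j-1}$, and the $j$th letter of type $b$ by $\rho\lambda^{j-1}$. Therefore
\begin{equation} \label{block}
S_{W(\epsilon)}(z) = S_{W(0)}(z) + \Big( \sum_{j=1}^n \epsilon_j \lambda^{j-1} \Big) v.
\end{equation}
Let $\mathcal{D}$ be the set of the $2^n$ sums appearing in \eqref{block}, and put
\[
C_k = \Big\{ \sum_{i=0}^{k-1} \theta^i y_i : y_i \in \mathcal{D} \Big\}, \qquad C = \Big\{ \sum_{i=0}^{\infty} \theta^i y_i : y_i \in \mathcal{D} \Big\} \subset [0,2].
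\]
Distinct points of $\mathcal{D}$ are at distance at least $\lambda^{n-1}/2 > 2\theta$. So $C$ is a strongly separated self-similar set, of dimension $n \log 2/\log(1/\theta) = \alpha$. By \eqref{block}, the attractor of the maps $S_{W(\epsilon)}$ is a translate of $\{yv : y \in C\}$.

Next we thicken this slice into a product. Tangents with a product structure are familiar from \cite{Mackay, BKR, AR}. Here the interval factor comes from repeated doubling of near overlaps, in the spirit of \cite{FHOR}. Say that points $z_0, \dots, z_{L-1} \in F$ form an \emph{$(L,\delta)$-progression} if
\[
|\varphi_\omega(z_i - z_0) - i\delta| < \delta \qquad \text{for all } 0 \leq i < L \text{ and all } \omega \in [0,1].
\]

\begin{lma} \label{progression}
Let $L$ be a power of $2$. For all sufficiently small $\Delta > 0$ there is an $(L,\delta)$-progression with $\lambda \Delta \leq \delta \leq \Delta$.
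\end{lma}

\begin{proof}
The map $S_{a_0}$ turns an $(L,\delta)$-progression into an $(L,\lambda\delta)$-progression, so it suffices to find one progression for each $L$. The case $L = 1$ is trivial.

Suppose that $(z_i)$ is an $(L,\delta)$-progression. We may assume that $\delta$ is so small that $\omega' = \omega^* - L\theta\delta/v_2$ lies in $[0,1]$. Note that $\varphi_{\omega'}(v) = L\theta\delta$. For $0 \leq i < L$, put
\[
z_i' = S_{W(0)}(z_i), \qquad z'_{L+i} = S_{W(1,0,\dots,0)}(z_i) = z_i' + v.
\]
The inequalities
\[
|\varphi_\omega(z'_i - z'_0) - i\theta\delta| < \theta\delta, \qquad 0 \leq i < 2L,
\]
hold for $\omega = \omega'$, and hence on a neighbourhood of $\omega'$. By \eqref{cover}, there is a word $u$ such that $T_u[0,1]$ lies in this neighbourhood. By \eqref{cocycle}, the points $S_u(z_i')$ form a $(2L, \ell_u\theta\delta)$-progression.
\end{proof}

Fix $k \in \mathbb{N}$ and put $L = 2^k$. Choose $j \geq k$ so large that Lemma \ref{progression} applies with
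\[
\Delta = \frac{\kappa^j}{L\theta^k},
\]
and let $(z_i)$ be the resulting $(L,\delta)$-progression. By \eqref{cover}, there are $u \in \{s_0,s_1\}^j$ and $\omega_k \in [0,1]$ with $T_u \omega_k = \omega^*$. Then $h_u/\ell_u = \kappa^j$ and
\[
A_u v = v_2 \cdot \big(\ell_u(\omega^* - \beta_u), \ h_u\big) = h_u v_2 \cdot (\omega_k,1).
\]
Let $\zeta_k = S_u S_{W(0)}^k(z_0) \in F$, and consider the magnification $F_k = h_u^{-1}(F - \zeta_k)$. Apply to $z_i$ any composition of $k$ block maps, followed by $S_u$. By \eqref{block}, this shows that $F_k$ contains the points
\begin{equation} \label{points}
y v_2 \cdot (\omega_k,1) + \theta^k h_u^{-1} A_u (z_i - z_0), \qquad y \in C_k, \quad 0 \leq i < L.
\end{equation}
The second term in \eqref{points} has vertical coordinate of modulus at most $\theta^k \operatorname{diam} F$. Its horizontal coordinate is $\varphi_{\beta_u}(z_i - z_0)/(L\Delta)$, which is within $1/L$ of $i\delta/(L\Delta)$. Since $\lambda \leq \delta/\Delta \leq 1$, these horizontal coordinates come within $2/L$ of every point of $[0,\lambda]$.

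Pass to a subsequence along which $\omega_k$ converges to some $\omega_\infty$, and put
\[
Z = \big\{ y v_2 \cdot (\omega_\infty,1) + (x,0) \ : \ y \in C, \ 0 \leq x \leq \lambda \big\}.
\]
We have shown that
\begin{equation} \label{tangent}
\sup_{z \in Z} \operatorname{dist}(z,F_k) \to 0.
\end{equation}
By \cite[Proposition 3.7]{FHOR}, if a compact set $Z$ satisfies \eqref{tangent} for some similar copies $F_k$ of $F$, then $\dimA F \geq \dimA Z$. Since $Z$ is an invertible linear image of $[0,1] \times C$, we obtain $\dimA F \geq 1 + \alpha$. This proves Theorem \ref{main} for $d = 2$, with $U_q = U$.

\subsection{Higher dimensions and conformal dimension} \label{higher}

For $d > 2$, let $U_q$ consist of all $\bt$ whose projection to the first two coordinates lies in $U$. Suppose that $w \neq w'$ have longest common prefix $u$. The last $d-2$ coordinates of $\Pi_\bt w - \Pi_\bt w'$ have size $\lesssim (\gamma\kappa)^{|u|} \leq h_u$. By the planar SSC and \eqref{inverse}, the vector formed by the first two coordinates has length $\gtrsim h_u$. So the SSC holds, and $F_\bt$ is bi-Lipschitz equivalent to its planar projection. This completes the proof of Theorem \ref{main}. \qed

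\begin{proof}[Proof of Corollary \ref{conformal}]
By the previous paragraph we may take $d = 2$. A subsequence of the sets $F_k$ converges locally in the Hausdorff sense to a weak tangent of $F$, and by \eqref{tangent} this weak tangent contains $Z$. Conformal Assouad dimension does not increase on passing to weak tangents or to subsets \cite[Section 6.1]{MT}. Moreover, no quasisymmetric map lowers the Hausdorff dimension of the product of an interval with a compact Ahlfors regular set, see \cite{Tyson} and \cite[Section 4.1]{MT}. Hence the conformal Assouad dimension of $F$ is at least $\dimH Z = 1 + \alpha = \dimA F$. The same deduction was used for carpets in \cite{Mackay}.
\end{proof}

\section{Proof of Theorem \ref{general}} \label{generalproof}

Let $\bA$ be as in Theorem \ref{general}, and let $K_\bt \subseteq F_\bt$ be the attractor of the five maps with scalar linear part. We first show that, for typical translations, only $K_\bt$ contributes to the dimensions of slices.

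\begin{lma} \label{collinear}
For almost every $\bt$, the SSC holds and, for every line $\Lambda$, all but countably many points of $F_\bt \cap \Lambda$ belong to $\bigcup_u S_u(K_\bt)$, where the union is over all finite words.
\end{lma}

\begin{proof}
Let $M = k+5$ be the number of maps, and let $\varrho = \max_i \|A_i\| < M^{-6}$. If $w_1 \neq w_1'$, then the linear map
\[
L_{w,w'}(\bt) = \Pi_\bt w - \Pi_\bt w'
\]
acts on the variable $t_{w_1}$ by a matrix within $2\varrho/(1-\varrho) \leq 1/2$ of the identity. So these maps are uniformly bounded and have uniformly bounded right inverses. They fall into at most $M^{2j}$ classes of diameter $\lesssim \varrho^j$. Hence the set of $\bt$ in the unit ball for which the SSC fails has measure $\lesssim M^{2j}\varrho^{2j}$ for every $j$, and is null.

Next consider the quadratic forms
\[
P(\bt) = \det\big(\Pi_\bt w - \Pi_\bt w', \ \Pi_\bt w - \Pi_\bt w''\big), \qquad w,w',w'' \in \Sigma,
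\]
with the supremum norm on the unit ball. They fall into $M^{3j}$ classes of diameter $\lesssim \varrho^j$. If $\|P\| \geq \delta$, then along every line in a suitable direction $P$ is a quadratic polynomial with leading coefficient of modulus at least $\delta$. By Fubini's theorem, the part of the unit ball where $|P| \leq \varepsilon$ has measure $\lesssim (\varepsilon/\delta)^{1/2}$. So the zeros in the unit ball of all the forms of norm at least $\delta$ have total measure $\lesssim M^{3j}(\varrho^j/\delta)^{1/2}$, which tends to $0$. By homogeneity, almost every $\bt$ satisfies the SSC and has the property that $P(\bt) = 0$ only when $P$ vanishes identically. Fix such a $\bt$.

Let $\Pi_\bt w$ be a non-isolated point of $F_\bt \cap \Lambda$. Fix another point $\Pi_\bt w' \in \Lambda$, and let $u$ be the longest common prefix of $w$ and $w'$. Since $\Pi_\bt$ is a homeomorphism, there are points $\Pi_\bt w'' \in \Lambda$ for which the longest common prefix of $w$ and $w''$ is $up$, with $p$ an arbitrarily long finite word. The associated form $P$ vanishes identically. Thus there are maps $L, L'$ of the kind considered in the first paragraph such that
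\[
\det\big(L\mathbf{x}, \ A_p L'\mathbf{x}\big) = 0 \qquad \text{for all } \mathbf{x} \in (\R^2)^M.
\]
If $L\mathbf{y} = 0$, then comparing this identity at $\mathbf{x}$ and $\mathbf{x} + \mathbf{y}$ gives $\det(L\mathbf{x}, A_p L'\mathbf{y}) = 0$ for all $\mathbf{x}$. Since $L$ is onto, $A_p L' \mathbf{y} = 0$. Hence $A_p L' = GL$ for some $2 \times 2$ matrix $G$. Every non-zero vector is an eigenvector of $G$, so $A_p L' = \mu L$ for some $\mu \neq 0$.

Composing with the right inverses gives $\|A_p\| \lesssim |\mu|$ and $\|A_p^{-1}\| \lesssim |\mu|^{-1}$. By domination, $p$ contains a bounded number of non-scalar letters. Since $p$ can be arbitrarily long, $w$ contains only finitely many such letters, and so $\Pi_\bt w \in \bigcup_u S_u(K_\bt)$. The isolated points of $F_\bt \cap \Lambda$ form a countable set, which finishes the proof.
\end{proof}

The conclusions of Lemma \ref{collinear} and Theorem \ref{general} are unaffected by a linear change of coordinates, as are the scalar matrices. Recall that $X_F$ is a proper compact subset of the projective line, and has positive measure. We may therefore assume that it consists of the directions $(\omega,1)$ with $\omega \in X$, where $X \subseteq [0,1]$ and $1/2$ is a density point of $X$.

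Let $\gamma$ be as in Lemma \ref{gamma}, fix a rational $q \geq 0$, and let $U$ be given by Lemma \ref{open} with $\kappa = 1/2$. Let $U'$ be the open set of translations $\bt$ for $\bA$ whose first five components agree with those of some element of $U$. The number $\omega^*$ depends only on these components. It defines a submersion on $U'$ which takes the value $1/2$, so the set $\{\bt \in U' : \omega^* \in X\}$ has positive measure. Let $\bt$ be any point of this set for which the conclusion of Lemma \ref{collinear} holds.

By \eqref{slices}, every slice of $K_\bt$ with direction in $X_F$ has Hausdorff dimension at most $\alpha = \alpha(q)$. If a line $\Lambda$ has direction in $X_F$, then so does each $S_u^{-1}\Lambda$. Hence Lemma \ref{collinear} gives $\dimH(F_\bt \cap \Lambda) \leq \alpha$. By \eqref{block}, equality holds for a line with direction $(\omega^*,1) \in X_F$. Theorem \ref{ARthm} now yields
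\[
\dimA F_\bt = \xi + \alpha.
\]

To find $\xi$ we use the projection theorem of Fraser and Orponen \cite[Theorem 2.1]{FO}: almost every orthogonal projection of a planar set $E$ has Assouad dimension at least $\min\{1, \dimA E\}$. Since $X_F$ has positive measure, it follows that
\[
1 \geq \xi \geq \min\{1, \xi + \alpha\}.
\]
As $\alpha > 0$, this forces $\xi = 1$, and Theorem \ref{general} is proved. \qed

\section{Proof of Theorem \ref{similar}} \label{similarproof}

Under the SSC the attractor is Ahlfors $s$-regular, so its Assouad dimension is $s$. Let $\Omega$ be the closed set of $\bt$ for which the SSC fails. Say that an affine map $z \mapsto Mz + x'$ is \emph{$\varepsilon$-close to translation by $x$} if $\|M - I\| < \varepsilon$ and $|x' - x| < \varepsilon$. Let $G(x,\varepsilon)$ be the open set of $\bt$ for which this holds for some map $S_u^{-1} S_{u'}$, where $u$ and $u'$ are finite words.

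\begin{lma} \label{density}
For every $x \in \R^d$ and $\varepsilon > 0$, the set $\Omega \setminus G(x,\varepsilon)$ is Lebesgue null.
\end{lma}

\begin{proof}
Let $c_-$ and $c_+$ be the smallest and largest of the $c_i$. We first match the linear parts. Consider the bounded set
\[
\mathcal{G} = \big\{A_p^{-1}A_{p'} \ : \ p,p' \text{ finite words with } c_- \leq c_p/c_{p'} \leq 1/c_-\big\}.
\]
Given $g = A_p^{-1}A_{p'} \in \mathcal{G}$, compactness of $O(d) \times O(d)$ provides $k \geq 1$ such that $O_p^k$ and $O_{p'}^k$ are both within $\varepsilon/8$ of $I$. Put $y = p^{k-1}(p')^k$ and $y' = (p')^{k-1}p^k$. Then $A_y^{-1} g A_{y'}$ is a commutator of $O_p^k$ and $O_{p'}^k$, so it is within $\varepsilon/2$ of $I$. Since $c_{y'}/c_y = c_p/c_{p'} \leq 1/c_-$, we have
\begin{equation} \label{match}
\|A_y^{-1} g' A_{y'} - I\| < \varepsilon
\end{equation}
whenever $\|g' - g\| < \varepsilon c_-/2$. As $\mathcal{G}$ is totally bounded, there is a finite list of pairs $(y,y')$ such that every $g' \in \mathcal{G}$ satisfies \eqref{match} for one of them.

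Now fix $\bt^0 \in \Omega$, and words with $\Pi_{\bt^0} w = \Pi_{\bt^0} w'$ and $w_1 \neq w_1'$. Constants below may depend on $\bt^0$, $x$ and $\varepsilon$. For small $\delta > 0$, choose prefixes $p$ of $w$ and $p'$ of $w'$ with $c_p, c_{p'} \in (c_-\delta, \delta]$. Extend them to $u = py$ and $u' = p'y'$, using the finite list, so that $\|A_u^{-1}A_{u'} - I\| < \varepsilon$. Then $\delta \lesssim c_u \leq \delta$.

The linear map $L(\bt) = S_{u'}(0) - S_u(0)$ satisfies $\|L\| \lesssim 1$ and $|L(\bt^0)| \lesssim \delta$. Adding $z$ to $t_{w_1'}$ and $-z$ to $t_{w_1}$ changes its value by $(2I + E)z$, where $\|E\| \leq 2c_+/(1-c_+) < 2$. So $L$ has a right inverse of norm $\lesssim 1$.

We have $\bt \in G(x,\varepsilon)$ whenever $L(\bt) \in B(A_u x, \varepsilon c_u)$. It follows that $G(x,\varepsilon)$ contains a ball of radius $\gtrsim \delta$ at distance $\lesssim \delta$ from $\bt^0$. This holds for all small $\delta$, so the closed set $\Omega \setminus G(x,\varepsilon)$ has no density points.
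\end{proof}

Apply Lemma \ref{density} to all rational $x$ and $\varepsilon$. We find that almost every $\bt \in \Omega$ belongs to $G(x,\varepsilon)$ for all $x \in \R^d$ and all $\varepsilon > 0$. Fix such a $\bt$.

Call a finite set $P \subset \R^d$ \emph{attainable} if, for every $\varepsilon > 0$, there are words $u$ and $u_z$, $z \in P$, such that $S_u^{-1}S_{u_z}$ is $\varepsilon$-close to translation by $z$. The set $\{0\}$ is attainable. We claim that if $P$ is attainable and $x \in \R^d$, then so is $P \cup (P+x)$. Indeed, given $\varepsilon$ and words $u, u_z$ as above, choose $p,p'$ so that $S_p^{-1}S_{p'}$ is very close to translation by $A_u x$. Then
\[
S_{pu}^{-1}S_{pu_z} = S_u^{-1}S_{u_z}, \qquad S_{pu}^{-1}S_{p'u_z} = S_u^{-1}\big(S_p^{-1}S_{p'}\big)S_{u_z},
\]
and the second map is as close as we wish to $S_u^{-1}S_{u_z} + x$. This proves the claim.

Hence $\{0, \dots, 2^k - 1\}^d$ is attainable for every $k$. Take $\varepsilon$ small and apply the corresponding maps $S_{u_z}$ to a single point of $F_\bt$. This gives $2^{kd}$ points of $F_\bt$ which are $c_u/2$-separated and lie in a ball of radius $\lesssim 2^k c_u$. Letting $k \to \infty$ gives $\dimA F_\bt = d$. \qed

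\begin{thebibliography}{99}

\bibitem{AR} R. Anttila and A. Rutar, Fibre stability for dominated self-affine sets, arXiv:2412.06579.

\bibitem{BKR} B. B\'ar\'any, A. K\"aenm\"aki and E. Rossi, Assouad dimension of planar self-affine sets, \emph{Trans. Amer. Math. Soc.} \textbf{374} (2021).

\bibitem{BKY} B. B\'ar\'any, A. K\"aenm\"aki and H. Yu, Finer geometry of planar self-affine sets, arXiv:2107.00983.

\bibitem{BKRS} B. B\'ar\'any, I. Kolossv\'ary, M. Rams and K. Simon, Hausdorff measure and Assouad dimension of generic self-conformal IFS on the line, arXiv:2006.02412.

\bibitem{Falconer} K. J. Falconer, The Hausdorff dimension of self-affine fractals, \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{103} (1988).

\bibitem{FraserBook} J. M. Fraser, \emph{Assouad Dimension and Fractal Geometry}, Cambridge Tracts in Mathematics 222, Cambridge University Press, 2020.

\bibitem{FHOR} J. M. Fraser, A. M. Henderson, E. J. Olson and J. C. Robinson, On the Assouad dimension of self-similar sets with overlaps, \emph{Adv. Math.} \textbf{273} (2015).

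\bibitem{FJ} J. M. Fraser and T. Jordan, The Assouad dimension of self-affine carpets with no grid structure, \emph{Proc. Amer. Math. Soc.} \textbf{145} (2017).

\bibitem{FK} J. M. Fraser and A. K\"aenm\"aki, Attainable values for the Assouad dimension of projections, \emph{Proc. Amer. Math. Soc.} \textbf{148} (2020).

\bibitem{FO} J. M. Fraser and T. Orponen, The Assouad dimensions of projections of planar sets, \emph{Proc. Lond. Math. Soc.} \textbf{114} (2017); arXiv:1509.01128.

\bibitem{Garcia} I. Garc\'ia, Assouad dimension and local structure of self-similar sets with overlaps in $\R^d$, \emph{Adv. Math.} \textbf{370} (2020).

\bibitem{Mackay} J. M. Mackay, Assouad dimension of self-affine carpets, \emph{Conform. Geom. Dyn.} \textbf{15} (2011).

\bibitem{MT} J. M. Mackay and J. T. Tyson, \emph{Conformal Dimension: Theory and Application}, University Lecture Series 54, American Mathematical Society, 2010.

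\bibitem{Orponen} T. Orponen, On the Assouad dimension of projections, \emph{Proc. Lond. Math. Soc.} \textbf{122} (2021).

\bibitem{PSS} Y. Peres, K. Simon and B. Solomyak, Self-similar sets of zero Hausdorff measure and positive packing measure, \emph{Israel J. Math.} \textbf{117} (2000).

\bibitem{Solomyak} B. Solomyak, Measure and dimension for some fractal families, \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{124} (1998).

\bibitem{Tyson} J. T. Tyson, Sets of minimal Hausdorff dimension for quasiconformal maps, \emph{Proc. Amer. Math. Soc.} \textbf{128} (2000).

\bibitem{Wu} M. Wu, Projection theorems with countably many exceptions and applications to the exact overlaps conjecture, arXiv:2503.21923.

\end{thebibliography}

\end{document}
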